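\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{intromain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\REG}{\textup{\textsc{reg}}}
\newcommand{\GCH}{\textup{\textsc{gch}}}
\newcommand{\ZFC}{\textup{\textsc{zfc}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\res}{{\upharpoonright}}

\title{A short proof that diamond (on the regulars) can fail at a strongly unfoldable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

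\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{MSC 03E55, 03E35, 03E05. Keywords: strongly unfoldable cardinal, shrewd cardinal, diamond sequence, small embedding.}}

\begin{abstract}
D\v zamonja and Hamkins proved that every strongly unfoldable cardinal $\kappa$ stays strongly unfoldable in some forcing extension satisfying the \GCH\ and $\neg\Diamond_\kappa(\REG)$. We give a short proof by a density argument, assuming only textbook facts about iterated forcing.
\end{abstract}

\section{Introduction}

Let $\kappa$ be a Mahlo cardinal and $\REG$ the class of infinite regular cardinals. Jensen's principle $\Diamond_\kappa(\REG)$ says that a single sequence $\langle A(\alpha)\mid\alpha<\kappa\rangle$ guesses every $B\subseteq\kappa$, in the sense that $B\cap\alpha=A(\alpha)$ for stationarily many regular $\alpha$. The principle is true in $L$, and Jensen and Kunen \cite{JK} proved it outright for subtle $\kappa$. At smaller large cardinals it can be destroyed. This was done by Woodin (unpublished) for weakly compact cardinals, then by Hauser \cite{Hauser92} for indescribable cardinals, and then by D\v zamonja and Hamkins \cite{DH} for strongly unfoldable cardinals. Our purpose is to give a simpler proof of the last of these results.

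\begin{intromain}[D\v zamonja and Hamkins]
Every strongly unfoldable cardinal $\kappa$ remains strongly unfoldable in a forcing extension satisfying the \GCH\ and $\neg\Diamond_\kappa(\REG)$.
\end{intromain}

The proof in \cite{DH}, the only earlier one known to us, prepares the universe with the \GCH, a fast function \cite{Hamkins01} and the lottery preparation \cite{Hamkins00}. It obtains embeddings whose targets are both highly closed and small, and lifts them by building generic filters through diagonalization. A master condition is found by rearranging the generic filter at $\kappa$, with a lucky and an unlucky case at each step.

We keep the central idea of that proof: kill each sequence many times, and permute the copies to make room for a master condition. (As explained in \cite{DH}, repeated killing goes back to Hauser.) The rest is simplified in three ways.
\begin{enumerate}
\item We use L\"ucke's characterization of strong unfoldability by small embeddings \cite{Lucke1,Lucke2}. The master condition then belongs to the forcing we are actually performing. No generic filter has to be built, and no closure of models is needed.
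\item We force only at the inaccessible $\gamma$ with $V_\gamma\prec V_\kappa$, and always with the same definable poset. This replaces both the fast function and the lottery.
\item The poset needs no book-keeping, and its permutation is chosen \emph{before} its generic filter, using the chain condition. So there is just one case, and the permuted filter is automatically generic.
\end{enumerate}
The heart of the matter is Lemma \ref{master}. We prove everything that we use about strong unfoldability, including L\"ucke's characterization and the preservation of $\kappa$ by the forcing of the \GCH.

\section{Strongly Unfoldable Cardinals}

Fix a finite fragment $\ZFC^*$ of \ZFC\ that suffices for the constructions below. In particular, $V_\lambda\models\ZFC^*$ should imply $\lambda=\beth_\lambda$, so that $V_\lambda=H(\lambda)$.

Let $\kappa$ be inaccessible. A \emph{$\kappa$-model} is a transitive $M\models\ZFC^*$ of size $\kappa$ with $\kappa\in M$ and $M^{<\kappa}\subseteq M$. Every $\kappa$-model includes $V_\kappa$, and every element of $H(\kappa^+)$ belongs to a $\kappa$-model. A \emph{$\theta$-strong embedding} of $M$ is an elementary $k:M\to N$ with critical point $\kappa$, where $N$ is transitive, $V_\theta\subseteq N$ and $k(\kappa)>\theta$. The cardinal $\kappa$ is \emph{strongly unfoldable} (Villaveces \cite{Villaveces}) if each $\kappa$-model has a $\theta$-strong embedding for each $\theta$.

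\begin{definition}
A \emph{small embedding} for $\kappa$ is an elementary map $j:X\to V_\lambda$ such that $V_\lambda\models\ZFC^*$ and, for some $\gamma<\eta<\kappa$,
\[
\gamma+1\subseteq X\prec V_\eta,\qquad |X|=\gamma,\qquad j\res\gamma=\mathrm{id},\qquad j(\gamma)=\kappa.
\]
\end{definition}

Whenever a small embedding is under discussion, $X,\gamma,\eta,\lambda$ have these meanings, and $\bar x$ denotes $j^{-1}(x)$. By elementarity, $\gamma$ is inaccessible. Each $x\in X$ of size at most $\gamma$ is a subset of $X$, and $j(x)=j[x]$ if $|x|<\gamma$. It follows that $V_\gamma\subseteq X$ and that $j$ is the identity on $V_\gamma$. Since $j(V_\gamma)=V_\kappa$, we also have $V_\gamma\prec V_\kappa$.

The next lemma is due to L\"ucke \cite{Lucke1,Lucke2}, up to small changes of formulation. Statement 2 is Rathjen's \emph{shrewdness} \cite{Rathjen}, and statement 3 is modelled on Magidor's characterization of supercompactness \cite{Magidor}.

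\begin{lemma}\label{char}
For inaccessible $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is strongly unfoldable.
\item Whenever $\theta>\kappa$, $B\subseteq V_\kappa$ and $V_\theta\models\varphi(\kappa,B)$, this statement \emph{reflects}: there are $\gamma<\beta<\kappa$ with $V_\beta\models\varphi(\gamma,B\cap V_\gamma)$.
\item Every set $z$ is in the range of a small embedding for $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
($1\Rightarrow3$) Choose $\lambda>\kappa$ with $z\in V_\lambda\models\ZFC^*$, and $Y\prec V_\lambda$ of size $\kappa$ including $(\kappa+1)\cup\{z\}$. Let $c:Y\to Z$ be the transitive collapse and $f:\kappa\to Z$ a bijection. Put $f$ into a $\kappa$-model $M$, and let $k:M\to N$ be $(\lambda+1)$-strong. Then $V_\lambda,Y,c,f\in N$. Also $k\res Z\in N$, because $k(f(\alpha))=k(f)(\alpha)$; this observation is Hauser's \cite{Hauser91}. So $N$ contains the elementary map $k\circ c:Y\to k(Z)$, which is the identity on $\kappa$, sends $\kappa$ to $k(\kappa)$ and has $k(c(z))$ in its range.

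Since $\kappa<\lambda<k(\kappa)$, the elementarity of $k$ gives $\gamma<\eta<\kappa$, a set $X\prec V_\eta$ of size $\gamma$ including $\gamma+1$, and an elementary $e:X\to Z$ which is the identity on $\gamma$, sends $\gamma$ to $\kappa$ and has $c(z)$ in its range. Take $j=c^{-1}\circ e$.

($3\Rightarrow2$) If $\theta,B\in\ran j$, then $\bar B=B\cap V_\gamma$ and $V_{\bar\theta}\models\varphi(\gamma,\bar B)$.

($2\Rightarrow1$) Suppose that $\theta>\kappa$ and the $\kappa$-model $M$ has no $\theta$-strong embedding. Fix a surjection $f:\kappa\to M$ with $f(0)=\kappa$ and $f(\alpha+1)=\alpha$ for all $\alpha<\kappa$. Let $B$ be the set of tuples $(\psi,\alpha_1,\ldots,\alpha_n)$ such that $M\models\psi(f(\alpha_1),\ldots,f(\alpha_n))$. Some $V_\lambda$ satisfies ``$\ZFC^*$ holds, $\kappa$ is inaccessible, and $B$ arises in this way from some $\theta$, $M$ and $f$.'' Reflect this to $\gamma<\beta<\kappa$, with witnesses $\theta',M',f'\in V_\beta$.

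The map $f'(\alpha)\mapsto f(\alpha)$ is a well-defined elementary embedding of $M'$ into $M$, with critical point $\gamma$, sending $\gamma$ to $\kappa$. It is $\theta'$-strong, since $V_\kappa\subseteq M$. Collapse an elementary substructure of $M$ of size $|V_{\theta'}|$ that includes its range and $V_{\theta'}\cup\{\theta'\}$. This gives a $\theta'$-strong embedding of $M'$ lying in $H(\beta)=V_\beta$, a contradiction.
\end{proof}

The following observation will do the work of a Laver function.

\begin{lemma}\label{gap}
In statement 3 we may require that no $\gamma'\in(\gamma,\eta]$ satisfies $V_{\gamma'}\prec V_\kappa$.
\end{lemma}

\begin{proof}
Given $j$, let $\gamma'\le\kappa$ be least above $\gamma$ with $V_{\gamma'}\prec V_\kappa$. The transitive collapse of $X$ has size $\gamma$, so it belongs to $V_{\gamma'}$. In $V_\kappa$ it embeds elementarily into some $V_\eta$ by a map fixing $\gamma+1$ pointwise. The same is therefore true in $V_{\gamma'}$. Replace $X$ by the range of such a map, and compose $j$ with the resulting isomorphism.
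\end{proof}

Small embeddings lift by the usual criterion. Suppose that $\P\in X$ is $\gamma^+$-c.c.\ and that $g\subseteq\P$ is generic. Every antichain in $X$ is a subset of $X$, so $g\cap X$ meets every dense set in $X$, and $X[g]=\{\tau^g\mid\tau\in X\}\prec V_\eta[g]$. If $g'\subseteq j(\P)$ is generic and $j[g\cap X]\subseteq g'$, then $\tau^g\mapsto j(\tau)^{g'}$ extends $j$ to an elementary map $X[g]\to V_\lambda[g']$. The lifted map can be lifted again in the same way, and the remarks preceding Lemma \ref{char} about subsets of $X$ and about $j\res V_\gamma$ remain true of it.

\section{Warming Up with the GCH}

We use two iterations, both with Easton support: direct limits at inaccessible stages and inverse limits at other limit stages. Conditions are functions on their supports, $\P_\alpha$ is the forcing before stage $\alpha$, and $G_\alpha$ is its generic filter. A poset is \emph{${\le}\mu$-closed} if descending sequences of length at most $\mu$ have lower bounds.

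In both iterations $\P_\alpha\in V_\iota$ whenever $\alpha<\iota$ and $\iota$ is inaccessible, and each iterand at a stage above $\mu$ is forced to have a dense ${\le}\mu$-closed subset. The standard factor lemma (see \cite[Section 7]{Cummings}) then gives, for every infinite $\mu$:
\begin{equation}\label{tail}
\text{in $V[G_{\mu+1}]$, the remaining forcing has a dense ${\le}\mu$-closed subset.}
\end{equation}
In particular, the stages above $\mu$ add no $\mu$-sequences. So every inaccessible $\iota$ stays inaccessible, and the $V_\iota$ of the extension is $V_\iota[G_\iota]$.

The first iteration is the canonical class forcing of the \GCH. At each stage $\alpha$ which is an infinite cardinal of $V[G_\alpha]$, it forces with $\Add(\alpha^+,1)$. This makes $2^\alpha=\alpha^+$, and by \eqref{tail} the later stages preserve the equation. It is well known that the extension satisfies \ZFC.

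\begin{theorem}\label{gch}
The canonical forcing of the \GCH\ preserves every strongly unfoldable cardinal $\kappa$.
\end{theorem}

\begin{proof}
We verify statement 2 of Lemma \ref{char}. No subset of $V_\kappa$ is added from stage $\kappa$ on. So a counterexample would give a $\P_\kappa$-name $\dot B$, ordinals $\kappa<\theta<\rho$ and a condition $p\in\P_{\rho+1}$ forcing, in $\P_{\rho+1}$, that
\begin{center}
$|V_\theta|\le\rho$,\quad $\dot B\subseteq V_\kappa$,\quad $V_\theta\models\varphi(\kappa,\dot B)$,\quad and this does not reflect.
\end{center}
Take a small embedding $j$ with $(p,\theta,\rho,\dot B)\in\ran j$. Then $\bar p\in\P_{\bar\rho+1}$ with $\bar\rho<\kappa$, and $p\res\kappa=j(\bar p\res\gamma)=\bar p\res\gamma$. Thus $\bar p\cup p\res[\kappa,\rho]$ is a condition below both $p$ and $\bar p$. Let $G\subseteq\P_{\rho+1}$ be a generic filter containing it, and put $B=\dot B^G$.

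Since $j$ is the identity on $\P_\gamma$, it lifts to $X[G_\gamma]\to V_\lambda[G_\kappa]$. Hence $j^{-1}(\dot B)$ names $B\cap V_\gamma$. By elementarity, $\bar p$ forces that $|V_{\bar\theta}|\le\bar\rho$ and $V_{\bar\theta}\models\varphi(\gamma,B\cap V_\gamma)$. By \eqref{tail}, the stages above $\bar\rho$ do not change $V_{\bar\theta}$. So the statement reflects in $V[G]$, contrary to $p\in G$.
\end{proof}

\section{Killing All Sequences at One Cardinal}

Let $\gamma$ be inaccessible. A \emph{list} is a sequence $\langle A(\alpha)\mid\alpha<\gamma\rangle$ with $A(\alpha)\subseteq\alpha$, which we identify with a subset of $\{(\alpha,\beta)\mid\beta<\alpha<\gamma\}$. To kill a list we add a club $C$ such that $C\cap\alpha\ne A(\alpha)$ for all regular $\alpha\in C$. Then $C$ is both the set that $A$ fails to guess and the club that witnesses the failure. At each of $\gamma^+$ levels we do this $\gamma^+$ times for every list available.

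\begin{definition}
We define posets $\Q_\nu$, for $\nu\le\gamma^+$, by recursion. An \emph{index} is a triple $i=(\mu,\dot A,\xi)$, where $\mu,\xi<\gamma^+$ and $\dot A$ is a nice $\Q_\mu$-name for a list. We call $\mu$ the \emph{level} of $i$ and $\xi$ its \emph{copy number}.

A \emph{precondition} is a function $p$, defined on fewer than $\gamma$ indices, whose values are nonempty closed bounded subsets of $\gamma$. We write $p\res\mu$ for its restriction to levels below $\mu$. Put $q\le p$ if $\dom p\subseteq\dom q$ and $q(i)$ end-extends $p(i)$ for all $i\in\dom p$.

The poset $\Q_\nu$ consists of the preconditions $p$ with all levels below $\nu$ such that, for every $i=(\mu,\dot A,\xi)\in\dom p$, we have $p\res\mu\in\Q_\mu$ and
\[
p\res\mu\Vdash p(i)\cap\alpha\ne\dot A(\alpha)\quad\text{for every regular }\alpha\in p(i).
\]
Let $\Q=\Q_{\gamma^+}$. We write $\Q^\gamma$ and $\Q^\gamma_\nu$ when $\gamma$ needs to be displayed. A condition $p$ is \emph{$\mu$-tall} if $\max p(i)\ge\mu$ for all $i\in\dom p$.
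\end{definition}

\begin{lemma}\label{basic}
Let $\nu\le\gamma^+$.
\begin{enumerate}
\item $\Q_\nu$ is a complete subposet of $\Q$.
\item For infinite $\mu<\gamma$, the $\mu$-tall conditions form a dense ${\le}\mu$-closed subset of $\Q_\nu$. So $\Q$ adds no sequences of length less than $\gamma$.
\item $\Q_\nu$ is $\gamma^+$-c.c.\ and has size at most $2^\gamma$.
\item If $h\subseteq\Q$ is generic, then the sets $C_i=\bigcup\{p(i)\mid p\in h,\ i\in\dom p\}$ are pairwise distinct clubs in $\gamma$. If $i=(\mu,\dot A,\xi)$ and $\alpha\in C_i$ is regular, then $C_i\cap\alpha\ne\dot A^h(\alpha)$.
\item $\Q$ forces $\neg\Diamond_\gamma(\REG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A precondition $q$ is a condition provided that, for each $i$, each regular $\alpha\in q(i)$ belongs to $p(i)$ for some condition $p\ge q$. Indeed, by induction on $\mu$, the restriction $q\res\mu$ is a condition, and so it forces whatever $p\res\mu$ forces. This test applies to each of the preconditions formed below.

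For 1, if $p\in\Q$ and $r\le p\res\nu$ in $\Q_\nu$, then $r$ together with the part of $p$ at levels ${\ge}\,\nu$ is a common extension of $r$ and $p$.

For 2, density holds because we can put a large successor ordinal on top of each $p(i)$. Given a descending sequence of at most $\mu$ many $\mu$-tall conditions, take the closure of the union in each coordinate. A new top point is greater than $\mu$ and has cofinality at most $\mu$, so it is not regular.

For 3, since $\gamma^{<\gamma}=\gamma$, the $\Delta$-system lemma shows that among any $\gamma^+$ conditions there are two that agree on their common domain. Their union extends both. Nice names for lists therefore have size at most $\gamma$, and by induction $\Q_\nu\subseteq H(\gamma^+)$.

For 4, any index can be added to a domain with value $\{0\}$, and any two coordinates can be extended by different, arbitrarily large, successor ordinals. The last assertion is immediate from the definition.

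For 5, the chain condition implies that every list in $V[h]$ has a nice $\Q_\mu$-name $\dot A$ for some $\mu<\gamma^+$. By 4, it does not guess $C_{(\mu,\dot A,0)}$ at any regular element of that club.
\end{proof}

\begin{lemma}\label{auto}
Let $\langle\sigma_\nu\mid\nu<\gamma^+\rangle$ be a sequence of permutations of $\gamma^+$. The equations
\[
\pi(\nu,\dot A,\xi)=(\nu,\pi\dot A,\sigma_\nu(\xi)),\qquad \pi p=\{(\pi i,p(i))\mid i\in\dom p\}
\]
define an automorphism $\pi$ of $\Q$. It restricts to an automorphism of each $\Q_\nu$, and its action below level $\nu$ depends only on $\langle\sigma_\mu\mid\mu<\nu\rangle$.
\end{lemma}

\begin{proof}
Use induction on $\nu$; limit steps are immediate. If $\pi$ is an automorphism of $\Q_\nu$, then it permutes the nice $\Q_\nu$-names for lists, and hence the indices of level $\nu$. Moreover, $r\Vdash a\ne\dot A(\alpha)$ if and only if $\pi r\Vdash a\ne(\pi\dot A)(\alpha)$. So $\pi$ is an automorphism of $\Q_{\nu+1}$.
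\end{proof}

\section{The Main Theorem}

\begin{main}\label{mainthm}
Every strongly unfoldable cardinal $\kappa$ remains strongly unfoldable in a forcing extension satisfying the \GCH\ and $\neg\Diamond_\kappa(\REG)$.
\end{main}

\begin{proof}
By Theorem \ref{gch} we may assume the \GCH. Let
\[
D=\{\gamma\le\kappa\mid\gamma\text{ is inaccessible and }V_\gamma\prec V_\kappa\}.
\]
Let $\P_{\kappa+1}=\P_\kappa*\dot\Q^\kappa$ be the Easton support iteration that forces at each stage $\gamma\in D$ with the poset $\Q^\gamma$ of $V[G_\gamma]$, and is trivial at other stages. By Lemma \ref{basic}, it satisfies \eqref{tail} and forces $\neg\Diamond_\kappa(\REG)$.

The \GCH\ is preserved for the usual reasons. For regular $\mu$, the stages up to and including $\mu$ form a $\mu^+$-c.c.\ poset with a dense subset of size at most $\mu^+$, and the later stages add no $\mu$-sequences. So cofinalities are preserved and $2^\mu=\mu^+$. For singular $\mu$, factoring at $\cof\mu$ in the same way gives $2^\mu=\mu^{\cof\mu}=\mu^+$.

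It remains to verify statement 2 of Lemma \ref{char} in the extension. Suppose that $\theta>\kappa$ and that $(p,\dot s)\in\P_\kappa*\dot\Q^\kappa$ forces $\dot B\subseteq V_\kappa$ and $V_\theta\models\varphi(\kappa,\dot B)$. It suffices to find a generic filter containing $(p,\dot s)$ in whose extension this statement reflects.

Take a small embedding $j:X\to V_\lambda$ as in Lemma \ref{gap}, with $(p,\dot s,\theta,\dot B)$ in its range. Then $\gamma\in D$ and $D\cap(\gamma,\eta]=\emptyset$. Since $V_\gamma\prec V_\kappa$, the definition of $D$, applied to $\gamma$ in place of $\kappa$, yields $D\cap(\gamma+1)$. Hence $j(\P_\gamma)=\P_\kappa$. As $j$ is the identity on $\P_\gamma$, we have $p\in\P_\gamma$.

Fix a generic $G_\gamma\subseteq\P_\gamma$ containing $p$. Put $X'=X[G_\gamma]\prec V_\eta[G_\gamma]$ and $\Q=\Q^\gamma$, and let $\dot\R$ be the $\Q$-name for the forcing strictly between stages $\gamma$ and $\kappa$. Every $V[G_\gamma]$-generic $h*K\subseteq\Q*\dot\R$ gives a generic $G_\kappa=G_\gamma*h*K$ for $\P_\kappa$, and $j$ lifts to
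\[
j:X'\to V_\lambda[G_\kappa],\qquad\text{with }j(\Q)=\Q^\kappa.
\]
Note that $X'$ does not depend on $h*K$, although the lift does. We write $C_i$ for the clubs in $\gamma$ added by $h$.

\begin{sublemma}\label{master}
In $V[G_\gamma]$ there are an automorphism $\pi$ of $\Q$ and a $\Q$-name $\dot t$ for a condition in $\dot\R$ with the following property. Whenever $h*K$ is generic and $\dot t^h\in K$, some $q\in\Q^\kappa$ lies below $j(r)$ for all $r\in\Q\cap X'$ with $\pi r\in h$.
\end{sublemma}

\begin{proof}
Let $J$ be the set of indices of $\Q$ that belong to $X'$, and let $\delta=X'\cap\gamma^+$. Then $|J|\le\gamma$ and $\delta<\gamma^+$ is a limit ordinal. The level and the copy number of each $i\in J$ are below $\delta$. As a convention, put $j(\delta)=\kappa^+$.

Working in $V[G_\gamma]$, we choose by recursion permutations $\sigma_\nu$ of $\gamma^+$ for $\nu<\delta$, and $\Q$-names $\dot t_\nu$ and $\Q*\dot\R$-names $\dot q_\nu$ for $\nu\le\delta$. The automorphism $\pi$ will be given by Lemma \ref{auto}, with $\sigma_\nu$ the identity for $\nu\ge\delta$. Its action below level $\nu$ is thus known at step $\nu$. The $\dot t_\nu$ will be forced to descend in a fixed dense ${\le}\gamma$-closed subset of $\dot\R$, and $(1,\dot t_\nu)$ will force:
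\begin{enumerate}
\item[(a)] $q_\nu$ is a $\gamma$-tall condition in $\Q^\kappa_{j(\nu)}$ extending $q_\mu$ for all $\mu<\nu$;
\item[(b)] $q_\nu(j(i))$ end-extends $C_{\pi i}\cup\{\gamma\}$ for every $i\in J$ of level below $\nu$.
\end{enumerate}
It then also forces:
\begin{enumerate}
\item[(c)] $q_\nu\le j(r)$ whenever $r\in\Q_\nu\cap X'$ and $\pi r\in h$.
\end{enumerate}
Indeed, such an $r$ has size less than $\gamma$ and values in $V_\gamma[G_\gamma]$, so $\dom r\subseteq J$ and $j(r)=\{(j(i),r(i))\mid i\in\dom r\}$; and $r(i)=(\pi r)(\pi i)$ is an initial segment of $C_{\pi i}$. Since $\Q\cap X'\subseteq\Q_\delta$, the lemma follows from (c), with $\dot t=\dot t_\delta$ and $q=q_\delta$.

Start with any $\dot t_0$ in the dense set and with $q_0=\emptyset$. At a limit $\nu\le\delta$ we have $\cof\nu\le\gamma$, so we can take names for lower bounds, using Lemma \ref{basic}(2) for $q_\nu$.

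For the step from $\nu$ to $\nu+1$, argue first in an extension by $\Q*\dot\R$ below $(1,\dot t_\nu)$. By Lemma \ref{basic}(2), there is a $\gamma$-tall $q'\le q_\nu$ in $\Q^\kappa_{j(\nu)}$ that decides the set $j(\dot A)(\gamma)$ for every $(\nu,\dot A,\xi)\in J$. At most $\gamma$ many sets are decided, and the clubs $C_k$ are pairwise distinct. So there is $\zeta<\gamma^+$ such that
\begin{equation}\label{fresh}
\text{no $C_k$ with copy number at least $\zeta$ is one of the decided sets.}
\end{equation}

Back in $V[G_\gamma]$, fix names $\dot q'$ and $\dot\zeta$ for these objects. Let $\dot t_{\nu+1}$ name an extension of $\dot t_\nu$ in the dense set that decides $\dot\zeta$. The decided value has a $\Q$-name, and $\Q$ is $\gamma^+$-c.c. So there is an ordinal $\zeta_\nu<\gamma^+$ such that $(1,\dot t_{\nu+1})\Vdash\dot\zeta\le\zeta_\nu$. Let $\sigma_\nu$ be any permutation of $\gamma^+$ mapping $\delta$ into $\gamma^+\setminus\zeta_\nu$, and let $\dot q_{\nu+1}$ name
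\[
q'\cup\{(j(i),\,C_{\pi i}\cup\{\gamma\})\mid i\in J\text{ has level }\nu\}.
\]
We need only check that $(1,\dot t_{\nu+1})$ forces this to be a condition, as (a) and (b) are then clear. So let $i=(\nu,\dot A,\xi)\in J$, and let $\alpha\in C_{\pi i}\cup\{\gamma\}$ be regular. Put $a=C_{\pi i}\cap\alpha$. We must show that $q'\Vdash a\ne j(\dot A)(\alpha)$.

If $\alpha=\gamma$, this holds by \eqref{fresh}, because $\pi i$ has copy number $\sigma_\nu(\xi)\ge\zeta_\nu$.

If $\alpha<\gamma$, then $a\in V_\gamma[G_\gamma]\subseteq X'$, and Lemma \ref{basic}(4) gives $a\ne(\pi\dot A)^h(\alpha)$. That is, $a\ne\dot A^g(\alpha)$ for the generic filter $g=\pi^{-1}[h\cap\Q_\nu]$. Since $g\cap X'$ meets the dense subsets of $\Q_\nu$ in $X'$, some $r\in g\cap X'$ forces $a\ne\dot A(\alpha)$. As $j$ fixes $a$ and $\alpha$, the condition $j(r)$ forces $a\ne j(\dot A)(\alpha)$. Finally, $q'\le q_\nu\le j(r)$ by (c).
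\end{proof}

Fix $\pi$ and $\dot t$ as in the lemma, and let $\bar s\in\Q\cap X'$ be the value of $j^{-1}(\dot s)$ under $G_\gamma$. Now choose successive generic filters:
\[
h\subseteq\Q\text{ containing }\pi\bar s,\qquad K\subseteq\R\text{ containing }\dot t^h,\qquad H\subseteq\Q^\kappa\text{ containing }q,
\]
where $q$ is given by the lemma. Since $\pi\in V[G_\gamma]$, the filter $h^*=\pi^{-1}[h]$ is $V[G_\gamma]$-generic, and $V[G_\gamma][h^*]=V[G_\gamma][h]$. By the choice of $q$ we have $j[h^*\cap X']\subseteq H$. In particular $\dot s^{G_\kappa}=j(\bar s)\in H$, so $(p,\dot s)\in G_\kappa*H$. Moreover, $j$ lifts to
\[
j:X'[h^*]\to V_\lambda[G_\kappa][H],\qquad\text{where }X'[h^*]\prec V_\eta[G_\gamma][h^*]=V_\eta[G_\gamma][h].
\]
There is no forcing at the stages in $(\gamma,\eta]$, and the later stages add no $\eta$-sequences. So $V_\eta[G_\gamma][h]$ is the $V_\eta$ of the final model $V[G_\kappa][H]$. Both $\theta$ and $B=\dot B^{G_\kappa*H}$ are in the range of the lifted map, and $\bar B=B\cap V_\gamma$. By elementarity, $V_{\bar\theta}\models\varphi(\gamma,B\cap V_\gamma)$ in the final model, as required.
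\end{proof}

\begin{corollary}
The theories ``\ZFC\ $+$ there is a strongly unfoldable cardinal'' and ``\ZFC\ $+$ \GCH\ $+$ there is a strongly unfoldable cardinal $\kappa$ with $\neg\Diamond_\kappa(\REG)$'' are equiconsistent.
\end{corollary}

As in \cite{DH}, an unfoldable cardinal suffices for the first theory, since such a cardinal is strongly unfoldable in $L$ \cite{Villaveces}.

\section{Further Observations}

The \GCH\ was assumed in the proof of Theorem \ref{mainthm} only to see that cofinalities and the \GCH\ are preserved. Over any ground model, therefore, the set forcing $\P_{\kappa+1}$ makes $\Diamond_\kappa(\REG)$ fail and keeps $\kappa$ strongly unfoldable.

The automorphism in Lemma \ref{master} cannot be omitted, as an example adapted from \cite{DH} shows. Define a list $A$ in $V[G_\kappa]$ by recursion. For $\alpha\in D\cap\kappa$, let $A(\alpha)$ be the club added at stage $\alpha$ at the index of level $0$ and copy number $0$ that carries the canonical name for $A\res\alpha$. For other $\alpha$, let $A(\alpha)=\emptyset$. If $i$ is this index at stage $\gamma$, then $j(i)$ carries the canonical name for $A$. A master condition for $h$ itself would have to end-extend $C_i\cup\{\gamma\}$ at $j(i)$, which is forbidden because $C_i=A(\gamma)$.

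Indeed, some failure of definability is unavoidable in any proof. L\"ucke \cite{Lucke2} showed that $\Diamond_\kappa(\REG)$ holds at a strongly unfoldable $\kappa$ as soon as all subsets of $\kappa$ are ordinal definable from a single one.

\begin{thebibliography}{99}

\bibitem{Cummings} J. Cummings, Iterated forcing and elementary embeddings, in \emph{Handbook of Set Theory}, Springer, 2010, 775--883.

\bibitem{DH} M. D\v zamonja and J. D. Hamkins, Diamond (on the regulars) can fail at any strongly unfoldable cardinal, \emph{Ann. Pure Appl. Logic} 144 (2006), 83--95.

\bibitem{Hamkins00} J. D. Hamkins, The lottery preparation, \emph{Ann. Pure Appl. Logic} 101 (2000), 103--146.

\bibitem{Hamkins01} J. D. Hamkins, Unfoldable cardinals and the GCH, \emph{J. Symbolic Logic} 66 (2001), 1186--1198.

\bibitem{Hauser91} K. Hauser, Indescribable cardinals and elementary embeddings, \emph{J. Symbolic Logic} 56 (1991), 439--457.

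\bibitem{Hauser92} K. Hauser, Indescribable cardinals without diamonds, \emph{Arch. Math. Logic} 31 (1992), 373--383.

\bibitem{JK} R. Jensen and K. Kunen, Some combinatorial properties of $L$ and $V$, unpublished notes, 1969.

\bibitem{Lucke1} P. L\"ucke, Structural reflection, shrewd cardinals and the size of the continuum, \emph{J. Math. Log.} 22 (2022); arXiv:2101.04552.

\bibitem{Lucke2} P. L\"ucke, Strong unfoldability, shrewdness and combinatorial consequences, \emph{Proc. Amer. Math. Soc.} 150 (2022); arXiv:2107.12722.

\bibitem{Magidor} M. Magidor, On the role of supercompact and extendible cardinals in logic, \emph{Israel J. Math.} 10 (1971), 147--157.

\bibitem{Rathjen} M. Rathjen, Recent advances in ordinal analysis: $\Pi^1_2$-CA and related systems, \emph{Bull. Symbolic Logic} 1 (1995), 468--485.

\bibitem{Villaveces} A. Villaveces, Chains of end elementary extensions of models of set theory, \emph{J. Symbolic Logic} 63 (1998), 1116--1136.

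\end{thebibliography}

\end{document}
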